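\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathsf{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\exit}{\mathrm{exit}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Type isomorphisms with a natural numbers object]{Type Isomorphisms with a Natural Numbers Object Are Undecidable}
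\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is undecidable whether two types built from atoms, products, arrows and a type of natural numbers are isomorphic in all cartesian closed categories with a natural numbers object. Without the natural numbers, the problem is decidable by a theorem of Soloviev. Six atoms suffice, and the result holds for every class of such categories that contains the presheaf categories, hence also in the presence of sums or inductive types, and for toposes. By an independent argument, we show that the equalities of cardinals between such types that are provable in ZF form an undecidable set as well.
\end{abstract}

\maketitle

\section{Introduction}

Two types are isomorphic when data can be converted from one to the other and back with no loss in either direction. In categorical terms, one fixes a class of categories and asks which pairs of expressions denote isomorphic objects in all of them, whatever objects the atoms stand for. An algorithm for this question lets one search a library by type, regardless of how the type happens to be written~\cite{Rit91,DC95}.

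For cartesian closed categories the answer is as good as possible. Soloviev~\cite{Sol83}, and later Bruce, Di~Cosmo and Longo~\cite{BDL92}, showed that the equations of Table~\ref{tab:sol} generate all isomorphisms. The theory is decidable, and it coincides with equality of cardinals in finite sets. With sums, no finite set of equations is enough~\cite{FDB06}, and Ilik obtained decidability for a subclass of types~\cite{Ili14}.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
$A\times B=B\times A$ & $(A\times B)\to C=A\to(B\to C)$\\
$A\times(B\times C)=(A\times B)\times C$ & $A\to(B\times C)=(A\to B)\times(A\to C)$\\
$A\times 1=A$ & $1\to A=A\qquad A\to 1=1$\\
\bottomrule
\end{tabular}
\medskip
\caption{Type isomorphisms in cartesian closed categories}
\label{tab:sol}
\end{table}

We consider another basic extension, by a type $\N$ of natural numbers. The corresponding categories are the cartesian closed categories with a natural numbers object~\cite{LS86}. The corresponding calculus is G\"odel's system T with atoms, in which recursion defines a unique function. New isomorphisms appear at once, starting with $\N\times\N\simeq\N$. Chemouil treated particular isomorphisms of inductive types by rewriting~\cite{Che05}. Longley showed that, for atom-free types over the \emph{partial} natural numbers of PCF, there are only the trivial isomorphisms~\cite{Lon18}. To our knowledge, the decision problem with a natural numbers object was open.

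We answer it in the negative. All our instances have the shape
\[
\Abs(U,V):\qquad (U\to\N)\times(V\to\N)\ \simeq\ V\to\N ,
\]
which we call an \emph{absorption}. We prove two results.
\begin{itemize}
\item Let $\K$ be any class of cartesian closed categories with a natural numbers object that contains all presheaf categories. It is undecidable whether an absorption holds in $\K$, even when $U$ and $V$ use only arrows and six atoms (Theorem~\ref{th:main}).
\item If ZF is consistent, it is undecidable whether ZF proves that the two sides of an absorption are equinumerous for all sets (Theorem~\ref{th:zf}).
\end{itemize}
On types without $\N$, both notions of validity are just Soloviev's decidable theory.

Equality of terms is undecidable in these settings, but this does not help, since a simple type cannot mention a term. The whole instance has to be written in the shape of the types. For the first result we do so through \emph{retractions} between types without $\N$. These were studied in~\cite{dLPS92,RU02}, and they are decidable over one atom~\cite{Pad01}. Stirling~\cite{Sti13} gave a decision procedure meant to cover any number of atoms. Our intermediate results contradict that claim (Remark~\ref{rem:stirling}), so we prove everything we need about retractions in full.

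\subsection*{Sketch of the proof}
The first result is obtained as follows.
\begin{enumerate}
\item If $A$ is a retract of $B$, then $\Abs(A\to Z,B\to Z)$ holds, because $\N$ is a group isomorphic to its square. When $Z$ is a fresh atom, logical relations give a converse.
\item One retraction can express that the identities of several types all factor through a \emph{common} term. The sharing is enforced by the pigeonhole principle.
\item A common factorization can express that a type has at least $n$ closed terms that are pairwise distinguishable by tests. An algorithm for isomorphisms would therefore count the classes of an observational equivalence, and so decide it.
\item This equivalence is undecidable. With one atom for control and another for data, the pure $\lambda$-calculus simulates the fragment of finitary PCF used in Loader's theorem~\cite{Loa01}.
\end{enumerate}

\subsection*{Outline}
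Section~\ref{sec:def} contains the definitions and three lemmas on $\lambda$-terms. Sections~\ref{sec:iso} to~\ref{sec:undec} carry out the four steps in order. Section~\ref{sec:zf} deals with ZF. It starts from Hilbert's tenth problem and uses only Proposition~\ref{prop:absorb} from the preceding sections.

\section{Definitions}
\label{sec:def}

We first define types and their isomorphisms, and then the notions from the pure $\lambda$-calculus on which the proof rests.

\subsection{Types and isomorphisms}

\emph{Types} are given by the following grammar, where $a$ ranges over atoms:
\[
A,B ::= a\mid 1\mid \N\mid A\times B\mid A\to B .
\]
A \emph{natural numbers object} in a cartesian closed category is an object $\N$ with arrows $0:1\to\N$ and $S:\N\to\N$ such that, for all $x:1\to A$ and $f:A\to A$, there is a unique $g:\N\to A$ with $g0=x$ and $gS=fg$. An assignment of objects to the atoms then interprets every type as an object.

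\begin{defi}
Let $\K$ be a class of cartesian closed categories with a natural numbers object. We write $A\simeq_\K B$ if $A$ and $B$ are interpreted by isomorphic objects in each category of $\K$, under each assignment. The class $\K$ is \emph{broad} if it contains the functor category $[\mathcal W,\mathbf{Set}]$ for every small category $\mathcal W$.
\end{defi}

The class of all cartesian closed categories with a natural numbers object is broad. It remains so if one also requires finite sums, list objects or W-types, or restricts to elementary or Grothendieck toposes.

\subsection{Retractions}

A type is \emph{pure} if it is built from atoms with $\to$ only. For a list $\Delta=(A_1,\dots,A_n)$ of pure types and an atom $a$, we write $\neg_a\Delta$ for $A_1\to\dots\to A_n\to a$, and call $a$ the \emph{target} of this type and of its terms. Unless stated otherwise, \emph{terms} are simply typed $\lambda$-terms over pure types, possibly open. Equality is $\beta\eta$-equality, and \emph{normal} means $\beta$-normal and $\eta$-long.

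\begin{defi}
A pure type $A$ is a \emph{retract} of a pure type $B$, written $A\lhd B$, if there are terms $s:A\to B$ and $r:B\to A$ with $r\circ s=\id_A$. It is a \emph{closed retract} if $s$ and $r$ can be chosen closed.

A term $\varphi:X\to Y$ \emph{carries} $A$ if there are terms $e:A\to X$ and $d:Y\to A$ with $d\circ\varphi\circ e=\id_A$.
\end{defi}

For each atom $a$ we fix a variable $\bot_a$ of type $a$, which is never bound. A term is \emph{almost closed} if its free variables are among the $\bot_a$. Substituting terms $\lambda\vec x.\bot_a$ for the free variables, we may always assume that the terms in the above definition are almost closed.

\begin{lem}
\label{lem:atoms}
Let $\mathcal A$ be a set of atoms and $M$ a normal term whose type is over $\mathcal A$. Assume that each free variable of $M$ with target in $\mathcal A$ has its type over $\mathcal A$. Then all variables of $M$ have their types over $\mathcal A$.
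\end{lem}
\begin{proof}
By induction on $M=\lambda\vec x.\,y\,\vec M$. The $\vec x$ have types over $\mathcal A$. The target of $y$ is in $\mathcal A$, so $y$ has its type over $\mathcal A$, and so do the $\vec M$.
\end{proof}

\begin{lem}
\label{lem:unused}
Assume that no $\bot_a$ occurs in the normal form of $M$. Replace some occurrences of the $\bot_a$ in $M$ by arbitrary terms of the same type, allowing capture of variables. The result is equal to $M$.
\end{lem}
\begin{proof}
Replace each such occurrence by $h\,\vec x$, where $h$ is a fresh variable and $\vec x$ lists the variables bound above the occurrence. Let $M'$ be the normal form of the result. Replacing the outermost subterms $h\,\vec M$ of $M'$ by the corresponding $\bot_a$ gives the normal form of $M$. Hence no $h$ occurs in $M'$, and every substitution for these variables yields a term equal to $M$.
\end{proof}

The next lemma says that a left inverse needs to call its argument only once. Related normalizations of retractions appear in~\cite{Pad01,RU02}.

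\begin{lem}
\label{lem:decoder}
Let $s:\neg_a\Delta\to\neg_a\Gamma$ be almost closed and have a left inverse, with $\Gamma$ non-empty. Let $z:\neg_a\Delta$ and $\vec w:\Delta$ be fresh variables. There are terms $\vec H:\Gamma$, with free variables among $\vec w$ and the $\bot$'s, such that $s\,z\,\vec H=z\,\vec w$.
\end{lem}
\begin{proof}
It suffices to find $\vec H$ not containing $z$, since the other unwanted variables can be substituted away. Let $S$ be the normal form of $s\,z$, which is an abstraction, and let $y:\neg_a\Gamma$ be fresh. Call \emph{decoder} a normal term $M:a$ not containing $z$ such that $M[S/y]=z\,\vec w$. If $r$ is a left inverse of $s$, the normal form of $r\,y\,\vec w$ is a decoder. Choose a decoder $M$ for which the longest $\beta$-reduction from $M[S/y]$ is as short as possible. Its head must be $y$, say $M=y\,\vec M$.

Let $z'$ be fresh and $S'=S[z'/z]$. The normal form of $S\,(\vec M[S'/y])$ becomes that of $z\,\vec w$ when $z'$ is renamed to $z$. So this term equals $z\,\vec w$ or $z'\,\vec w$. In the first case, take $\vec H=\vec M[S'/y]$.

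In the second case, exchanging $z$ and $z'$ gives $S'\,(\vec M[S/y])=z\,\vec w$. Thus the normal form $M'$ of $S'\,\vec M$ is a decoder. The term $S'\,(\vec M[S/y])$ differs from $M[S/y]$ only in the names of some free occurrences, so it has the same reductions. It reduces to $M'[S/y]$ in at least one step, which contradicts the choice of $M$.
\end{proof}

\section{From retractions to isomorphisms}
\label{sec:iso}

We show that a retraction yields an absorption (Section~\ref{sec:absorb}). We then build a presheaf category (Section~\ref{sec:model}) in which an absorption yields a retraction (Section~\ref{sec:converse}).

\subsection{Absorption}
\label{sec:absorb}

A natural numbers object interprets the primitive recursive functions, and it satisfies all equations provable in primitive recursive arithmetic~\cite{Goo57,LS86,Rom89}. Applied to bitwise addition modulo $2$ and to Cantor's pairing function, this gives the following.

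\begin{fact}
There is an abelian group law $\oplus$ on $\N$ with $x\oplus x=0$. There is an isomorphism $\langle-,-\rangle:\N\times\N\to\N$, whose inverse we denote by $(p_1,p_2)$.
\end{fact}

The next proof is Pe\l czy\'nski's decomposition method~\cite{Pel60}, written so that no complement has to be formed.

\begin{prop}
\label{prop:absorb}
In a cartesian closed category with a natural numbers object, let $s:U\to V$ and $r:V\to U$ satisfy $rs=\id_U$. Then $\N^U\times\N^V$ is isomorphic to $\N^V$.
\end{prop}
\begin{proof}
We use the internal language, with $\oplus$ and pairing applied pointwise and composition written by juxtaposition. Put
\[
\Phi(f,h)=h\oplus hsr\oplus\langle f,hs\rangle r,
\qquad
\Psi(k)=(p_1ks,\ k\oplus ksr\oplus p_2ksr).
\]
If $k=\Phi(f,h)$, then $ks=\langle f,hs\rangle$ and $k\oplus ksr=h\oplus hsr$, so $\Psi(k)=(f,h)$. If $(f,h)=\Psi(k)$, then $hs=p_2ks$. Hence $\langle f,hs\rangle=ks$ and $h\oplus hsr=k\oplus ksr$, so $\Phi(f,h)=k$.
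\end{proof}

\subsection{A presheaf model}
\label{sec:model}

Fix pure types $A$ and $B$, the set $\mathcal A$ of their atoms, and an atom $Z\notin\mathcal A$. Until the end of Section~\ref{sec:iso}, terms and variables have types over $\mathcal A$. Let $\Lambda_\sigma$ be the set of terms of type $\sigma$ up to equality. For a finite set $\Gamma$ of variables, let $\Lambda_\sigma(\Gamma)$ consist of those with free variables in $\Gamma$, and let $\Sub(\Gamma)$ be the set of type-preserving maps from $\Gamma$ to terms up to equality.

We combine Friedman's partial homomorphism~\cite{Fri75} with the Kripke relations of varying arity of Jung and Tiuryn~\cite{JT93}. Put $|a|=\Lambda_a$ for $a\in\mathcal A$, and let $|\sigma\to\tau|$ be the set of all functions from $|\sigma|$ to $|\tau|$. Define ${\Vdash}\subseteq|\sigma|\times\Lambda_\sigma$ to be equality at atoms, and let $F\Vdash t$ mean that $F(v)\Vdash t\,s$ whenever $v\Vdash s$.

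This relation is a partial function from $|\sigma|$ onto $\Lambda_\sigma$, by induction on $\sigma$. For uniqueness, apply $F$ to an element related to a fresh variable. For surjectivity, given $t$, choose $F(v)\Vdash t\,s$ whenever $v\Vdash s$. A \emph{choice} is a map $\chi:\Lambda_\sigma\to|\sigma|$ with $\chi(s)\Vdash s$ for all $s$. We fix a choice $\up$ at type $A$, and a total function $\down:|A|\to\Lambda_A$ extending $\Vdash$.

A \emph{world} is a pair $(\delta,\Gamma)$, where $\Gamma$ is a finite set of variables and $\delta$ is either $\id_A$ or an element of $\Lambda_{B\to A}$. Let $\mathcal W$ be the following small category.
\begin{itemize}
\item Its objects are the worlds and one more object $*$.
\item There is one arrow $(\delta,\Gamma)\to(\delta,\Gamma')$ when $\Gamma\subseteq\Gamma'$, and no other arrow between worlds.
\item The arrows $(\delta,\Gamma)\to *$ are the elements of $\{0,1\}\times\Sub(\Gamma)$. They compose with the previous arrows by restriction.
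\item The only arrow out of $*$ is the identity.
\end{itemize}

A functor $E:\mathcal W\to\mathbf{Set}$ is \emph{relational} if each element of $E(\delta,\Gamma)$ is determined by its images in $|E|=E(*)$. Such a functor amounts to a set $|E|$ and, for each world, a set of pairs $(u,u')$ of maps $\Sub(\Gamma)\to|E|$, said to be \emph{related}, which stay related when $\Gamma$ grows. A morphism between relational functors gives a function that preserves related pairs. The natural numbers object is the constant functor $\mathbb N$. It is relational, and $(u,u')$ is related when $u$ and $u'$ are the same constant map.

If $E$ and $E'$ are relational, so is $E\to E'$. Its underlying set consists of all functions $|E|\to|E'|$. A pair $(F,F')$ is related at $(\delta,\Gamma)$ if and only if, for each $\Gamma'\supseteq\Gamma$ and each $(u,u')$ related at $(\delta,\Gamma')$, the maps
\[
\theta\mapsto F(\theta|_\Gamma)(u(\theta))
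\quad\text{and}\quad
\theta\mapsto F'(\theta|_\Gamma)(u'(\theta))
\]
are related at $(\delta,\Gamma')$. Indeed, an element of the exponential at an object $w$ is a natural transformation $\mathcal W(w,-)\times E\to E'$. For $w=*$ this is just a function. For a world $w$, the component at $*$ is a pair $(F,F')$. It determines the other components, which exist exactly under the stated condition.

We interpret the atoms by the following relational functors.
\begin{itemize}
\item For $a\in\mathcal A$, the set is $\Lambda_a$. Two maps are related at $(\delta,\Gamma)$ if both are $\theta\mapsto t\theta$, for some $t\in\Lambda_a(\Gamma)$.
\item For $Z$, the set is $\Lambda_A$. Two maps are related at $(\delta,\Gamma)$ if both are $\theta\mapsto\delta\,(t\theta)$, for some $t\in\Lambda_C(\Gamma)$, where $C$ is the domain of $\delta$. The substitution is not applied to $\delta$.
\end{itemize}
A map $u:\Sub(\Gamma)\to|\sigma|$ \emph{tracks} $t\in\Lambda_\sigma(\Gamma)$ if $u(\theta)\Vdash t\theta$ for all $\theta$. It tracks at most one term, as one sees by taking the identity for $\theta$.

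\begin{lem}
\label{lem:track}
At a pure type over $\mathcal A$, two maps are related at $(\delta,\Gamma)$ if and only if they track a common term.
\end{lem}
\begin{proof}
By induction on the type, the atomic case being the definition. If $F$ and $F'$ track $t$ while $u$ and $u'$ track $s$, then both applications track $t\,s$. This gives one direction.

Conversely, let $(F,F')$ be related at type $\sigma\to\tau$, and take $x\notin\Gamma$ of type $\sigma$. For each choice $\chi$, the map $\theta\mapsto\chi(\theta x)$ on $\Sub(\Gamma\cup\{x\})$ tracks $x$. So for any choices $\chi$ and $\chi'$, the maps
\[
\theta\mapsto F(\theta|_\Gamma)(\chi(\theta x))
\quad\text{and}\quad
\theta\mapsto F'(\theta|_\Gamma)(\chi'(\theta x))
\]
track a common term $t$. By uniqueness, $t$ depends neither on $\chi$ nor on $\chi'$. Whenever $v\Vdash s$, some choice sends $s$ to $v$. Hence $F$ and $F'$ both track $\lambda x.t$.
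\end{proof}

\subsection{Recovering a retraction}
\label{sec:converse}

\begin{prop}
\label{prop:converse}
If $\Abs(A\to Z,B\to Z)$ holds in the above model, then $A\lhd B$.
\end{prop}
\begin{proof}
Put $U=A\to Z$ and $V=B\to Z$. By pairing with the zero function and projecting, the isomorphism gives morphisms $\mathbf c:\N^U\to\N^V$ and $\mathbf d:\N^V\to\N^U$ with $\mathbf{dc}=\id$. We identify elements with constant maps.

Let $f_0:|U|\to\mathbb N$ be the zero function. Let $f_1(h)$ be $1$ if $h(\up s)=s$ for all $s\in\Lambda_A$, and $0$ otherwise. Put $g_i=\mathbf c(f_i)$. We assume that $A$ is not a retract of $B$ and reach a contradiction.

\emph{Step 1.} Let $\delta\in\Lambda_{B\to A}$, and let $k\in|V|$ satisfy $k(v)=\delta\,s$ whenever $v\Vdash s$. We show that $g_0(k)=g_1(k)$.

Take $(h,h')$ related at type $U$ in a world $(\delta,\Gamma)$, and $x\notin\Gamma$ of type $A$. Apply $h$ and $h'$ to $\theta\mapsto\up(\theta x)$. This gives $t\in\Lambda_B(\Gamma\cup\{x\})$ such that
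\[
h'(\theta)(\up s)=\delta\,\bigl((\lambda x.t)\theta\ s\bigr)
\qquad\text{for all }\theta\in\Sub(\Gamma),\ s\in\Lambda_A .
\]
If $f_1(h'(\theta))=1$, then taking a fresh variable for $s$ yields $\delta\circ(\lambda x.t)\theta=\id_A$, against our assumption. So $f_1(h'(\theta))=0=f_0(h(\theta))$ for all $\theta$. Thus $(f_0,f_1)$ is related at $(\delta,\emptyset)$, and so is $(g_0,g_1)$. By Lemma~\ref{lem:track}, $(k,k)$ is related at $(\delta,\emptyset)$ too. Hence $g_0(k)=g_1(k)$.

\emph{Step 2.} We show that $(g_0,g_1)$ is related at $(\id_A,\emptyset)$.

Take $(k,k')$ related at type $V$ in a world $(\id_A,\Gamma)$. The argument with choices from Lemma~\ref{lem:track} gives $t\in\Lambda_{B\to A}(\Gamma)$ such that $k'(\theta)(v)=(t\theta)\,s$ whenever $v\Vdash s$. Step~1, with $\delta=t\theta$, gives $g_1(k'(\theta))=g_0(k'(\theta))$ for each $\theta$. Moreover $(g_0,g_0)$ is related, since $(f_0,f_0)$ is. So $\theta\mapsto g_0(k(\theta))$ and $\theta\mapsto g_0(k'(\theta))=g_1(k'(\theta))$ are the same constant map, as required.

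Applying $\mathbf d$, we find that $(f_0,f_1)$ is related at $(\id_A,\emptyset)$. So is $(\down,\down)$, by Lemma~\ref{lem:track}. Therefore $0=f_0(\down)=f_1(\down)=1$.
\end{proof}

\section{From common carriers to retractions}
\label{sec:carrier}

The goal of this section is to express by one retraction that a single term carries several types. Fix pure types $X,Y,A_1,\dots,A_n$ with $n\ge2$, such that $A_i\lhd A_j$ only if $i=j$. Let $b$ and $c$ be fresh atoms. A pure type is \emph{inner} if it contains neither $b$ nor $c$, and for such a type $C$ we put $C^*=C\to c$.

Let $\Delta$ be a list with $n+1$ copies of each $A_i^*$. We name the corresponding variables $w_{l,i}:A_i^*$, for $0\le l\le n$. Define
\begin{gather*}
G=Y^*\to b,\qquad Q=\neg_b(A_1^*,\dots,A_n^*,G),\qquad K=\neg_b(X^*,\dots,X^*),\\
A=\neg_b\Delta,\qquad B=(Q\to K\to b)\to b,
\end{gather*}
where $K$ has $n+1$ arguments. A term of type $Q\to K\to b$ will have to store $n(n+1)$ variables in $n+1$ outputs. Its first argument selects which of them are returned, and it cannot inspect the selection.

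\subsection{Building the retraction}

\begin{prop}
\label{prop:build}
Assume that $d_i\circ\varphi\circ e_i=\id_{A_i}$ for all $i$, where $\varphi:X\to Y$ and the $d_i,e_i$ are closed. Then $A$ is a closed retract of $B$.
\end{prop}
\begin{proof}
Write $\vec w_l=(w_{l,1},\dots,w_{l,n})$ and put
\begin{align*}
H&=\lambda q\,\kappa.\ q\,\vec w_0\,(\lambda k_0.\cdots q\,\vec w_n\,(\lambda k_n.\ \kappa\,(k_0\circ\varphi)\cdots(k_n\circ\varphi))\cdots),\\
q_i&=\lambda\vec f\,g.\ g\,(f_i\circ d_i).
\end{align*}
Then $H\,q_i\,\kappa=\kappa\,(w_{0,i}\circ d_i\circ\varphi)\cdots(w_{n,i}\circ d_i\circ\varphi)$. With $\vec x_i=(x_{0,i},\dots,x_{n,i})$, put
\[
s=\lambda z\,p.\ p\,q_1\,(\lambda\vec x_1.\cdots p\,q_n\,(\lambda\vec x_n.\ z\,(x_{l,i}\circ e_i)_{l,i})\cdots),
\qquad r=\lambda y\,\vec w.\ y\,H .
\]
We get $r\,(s\,z)\,\vec w=z\,(w_{l,i}\circ d_i\circ\varphi\circ e_i)_{l,i}=z\,\vec w$.
\end{proof}

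\subsection{Extracting a common carrier}

Assume now that $A\lhd B$, with an almost closed $s:A\to B$. Lemma~\ref{lem:decoder} gives a normal term $H:Q\to K\to b$, with free variables among $\vec w$ and the $\bot$'s, such that $s\,z\,H=z\,\vec w$.

A \emph{map} is an almost closed term $C\to C'$ with $C$ and $C'$ inner. A \emph{slot} is a variable of a type $C^*$, and the term $\lambda x.\bot_c$ is \emph{null}. Lemma~\ref{lem:atoms}, applied to the argument of the head variable, gives the following.

\begin{fact}
\label{fact:slot}
Let $M:C^*$ be normal, and assume that each of its free variables is a slot, a $\bot$, or has target $b$. Then $M$ is null, or $M=v\circ m$ for a slot $v$, called its head, and a map $m$.
\end{fact}

By its type, $H$ has the form
\[
\lambda q\,\kappa.\ q\,\vec F_1\,(\lambda k_1.\cdots q\,\vec F_r\,(\lambda k_r.\ H_0)\cdots),
\]
where $r\ge0$ and $H_0$ is either $\bot_b$ or $\kappa\,S_0\cdots S_n$. Fact~\ref{fact:slot} applies to the terms $F_{t,i}:A_i^*$ and $S_l:X^*$. When the head of $S_l$ is some $k_t$, we write $S_l=k_t\circ\varphi_l$, with $\varphi_l:X\to Y$.

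For an index $i$ and a map $d:Y\to A_i$, define by induction on $t$
\[
J_t(i,d)=F_{t,i}[J_1(i,d)/k_1,\dots,J_{t-1}(i,d)/k_{t-1}]\circ d .
\]
By the same induction, $J_t(i,d)$ is either null or of the form $w\circ m\circ d$, with $w$ in $\vec w$ and $m$ a map with domain $A_i$. Which case occurs, and the head $w$, depend only on $t$ and $i$.

\begin{defi}
A term of a type $C^*$ is \emph{available} if it is null, or equal to $v\circ m$ with $v$ a slot outside $\vec w$, or equal to a term of one of the following forms, where $w$ is in $\vec w$:
\begin{itemize}
\item[(i)] $w\circ m$, where $w$ is the head of some $F_{1,i}$;
\item[(ii)] $w\circ m$, where $w$ is the head of some $S_l$;
\item[(iii)] $w\circ m\circ d\circ\varphi_l\circ e$, where $S_l=k_t\circ\varphi_l$, $d$ has type $Y\to A_i$, and $w$ is the head of $J_t(i,d)$.
\end{itemize}
Here $m$, $d$ and $e$ denote maps.
\end{defi}

Available terms are stable under precomposition with maps. Hence they are stable under substitution of available terms for slots outside $\vec w$.

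\begin{lem}
\label{lem:avail}
Let $E:b$ be normal. Assume that its free variables are among $z:A$, $p:Q\to K\to b$, the $\bot$'s, slots outside $\vec w$, and variables of type $G$. Then $E[H/p]$ equals $\bot_b$ or a term $h\,\vec M$, where $h$ is $z$ or a free variable of $E$ of type $G$, and the $\vec M$ are available.
\end{lem}
\begin{proof}
By induction on $E$. If its head is not $p$, use Fact~\ref{fact:slot}. Otherwise
\[
E=p\,(\lambda\vec f\,g.\,E_1)\,(\lambda\vec x.\,E_2),
\]
where $\vec f$ and $\vec x$ are slots and $g:G$. Let $E_1'$ and $E_2'$ be the terms given by the induction hypothesis. Then $E[H/p]=H\,(\lambda\vec f\,g.E_1')\,(\lambda\vec x.E_2')$.

Assume first that $r\ge1$ and that the head of $E_1'$ is not $g$. Then $g$ does not occur in $E_1'$, and $E[H/p]=E_1'[\vec F_1/\vec f]$. Each $F_{1,i}$ is null or of form (i), so we are done.

Otherwise $r=0$, or $E_1'=g\,M$ with $M$ available. Each call of $q$ in $H$ then binds $k_t$ to $M[\vec F_t/\vec f]$ and proceeds. If $H_0=\bot_b$, the result is $\bot_b$. If not, it is $E_2'[\vec S'/\vec x]$, where $S_l'$ is $S_l$ with these bindings performed. It remains to check that $S_l'$ is available. This is clear if $S_l$ is null or has its head in $\vec w$. So let $S_l=k_t\circ\varphi_l$.
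\begin{itemize}
\item If no $f_i$ is the head of $M$, then $S_l'=M\circ\varphi_l$, which is available.
\item If $M=f_i\circ d$, then $S_l'=J_t(i,d)\circ\varphi_l$, which is null or of form (iii).\qedhere
\end{itemize}
\end{proof}

\begin{prop}
\label{prop:extract}
If $A\lhd B$, then some term $\varphi:X\to Y$ carries all the $A_i$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:avail} to the normal form of $s\,z\,p$. Since $s\,z\,H=z\,\vec w$, each of the $n(n+1)$ variables in $\vec w$ is equal to a term of form (i), (ii) or (iii), of which it is the head. At most $n$ of them have form (i). For each of the others, choose a representation of form (ii) or (iii), and with it an index $l$.

As $n^2>(n-1)(n+1)$, some $l$ is chosen by at least $n\ge2$ variables. The term $S_l$ has only one head, so these variables all have form (iii). In that form, $l$ and $i$ determine the variable. Hence every $i$ occurs: for each $i$ there is a variable $w$ in $\vec w$, of some type $A_j^*$, such that
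\[
w=w\circ m\circ d\circ\varphi_l\circ e
\qquad\text{with } d:Y\to A_i \text{ and } m:A_i\to A_j .
\]
Since $w$ is a variable, $m\circ d\circ\varphi_l\circ e=\id_{A_j}$. Thus $A_j\lhd A_i$, so $j=i$, and $\varphi_l$ carries $A_i$.
\end{proof}

\section{From counting to common carriers}
\label{sec:count}

We now define an observational equivalence with finitely many classes (Section~\ref{sec:probes}), and express a lower bound on their number as the existence of a common carrier (Section~\ref{sec:tags}).

\subsection{Probes and tests}
\label{sec:probes}

Fix two atoms $o$ and $\iota$, and put $\B=\iota\to\iota\to\iota$. Given a pure type $\rho$ over $\{o,\iota\}$, let $T=\rho\to(\B\to o)\to o$. Fix two variables $w_0,w_1:\iota$.

\begin{defi}
A \emph{probe} is a closed term of type $T\to\iota\to\iota\to(\iota\to o)\to o$. A \emph{test} is a triple $\vec\tau$ of terms of types $T,\iota,\iota$, with free variables among $w_0,w_1$.

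For a fresh $\kappa:\iota\to o$, the normal form of $P\,\vec\tau\,\kappa$ is necessarily $\kappa\,w_0$ or $\kappa\,w_1$. The variable $w_j$ that appears is the \emph{outcome} of $P$ on $\vec\tau$. Two probes are \emph{equivalent} if they have the same outcome on each test. We write $\nu(\rho)$ for the number of equivalence classes.
\end{defi}

\begin{lem}
\label{lem:nu}
We have $2\le\nu(\rho)<\infty$. Given $\rho$ and $\nu(\rho)$, one can decide whether two probes are equivalent.
\end{lem}
\begin{proof}
The probes $\lambda x\,u_0\,u_1\,\kappa.\,\kappa\,u_j$, for $j=0,1$, are not equivalent. Interpret $o$ and $\iota$ by a set with two elements. The terms $\lambda w_0\,w_1\,\kappa.\,\kappa\,w_j$ then have distinct denotations, so probes with the same denotation are equivalent. Hence $\nu(\rho)$ is finite.

To decide equivalence, search for $\nu(\rho)$ probes and a finite set of tests that separates them pairwise. Every probe is equivalent to one of those found. So two probes are equivalent exactly when they agree on these tests.
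\end{proof}

\subsection{Separating pairs of probes}
\label{sec:tags}

Fix $n\ge3$ and a third atom $a$. For $1\le k\le n$, let $\Delta_k$ be the list made of $3k$ copies of $a$ and $n-k$ copies of $a\to a$. Put
\[
D_k=\neg_\iota\Delta_k,\qquad D=\neg_\iota(\Delta_1,\dots,\Delta_n).
\]
There are closed terms $j_k:D_k\to D$ and $\pi_k:D\to D_k$ with $\pi_k\circ j_k=\id$. The first ignores the extra arguments. The second fills them with identities and with the first argument in $\Delta_k$.

On the other hand, $D_k\lhd D_l$ only if $k=l$. Indeed, interpret $\iota$ by a set with two elements. If $a$ has two elements, then $\log_2|D_k|=8^k4^{n-k}$ strictly increases with $k$. If $a$ has four, then $\log_2|D_k|=64^k256^{n-k}$ strictly decreases.

Write $(-)^+$ for the substitution of $D$ for $\iota$, in types and in terms. Define
\[
X=\neg_o(D_1,\dots,D_n),\qquad Y=\neg_o(T^+,D,D),\qquad A_{kl}=\neg_o(D_k,D_l)\quad(k<l).
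\]

\begin{lem}
\label{lem:tags}
Let $I\subseteq\{1,\dots,n\}$ be non-empty, and let $e:A_{kl}\to\neg_o(D_m)_{m\in I}$ be almost closed and have a left inverse. Then $k,l\in I$. Moreover, for variables $z$ and $\vec t=(t_m)_{m\in I}$,
\[
e\,z\,\vec t=z\,(\lambda\vec x.\,t_k\,\vec L)\,(\lambda\vec x'.\,t_l\,\vec L')
\]
for some terms $\vec L$ and $\vec L'$. In particular, $A_{kl}\lhd A_{k'l'}$ only if $(k,l)=(k',l')$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:decoder}, $e\,z\,\vec H=z\,v\,v'$ for fresh $v,v'$ and some $\vec H$. So the normal form of $e\,z\,\vec t$ is not $\bot_o$. It must be $z\,M\,M'$, with $M[\vec H/\vec t\,]=v$. Hence the head of $M$ is not $\bot_\iota$, and $M=\lambda\vec x.\,t_m\,\vec L$ for some $m$. By Lemma~\ref{lem:atoms}, the free variables of $\vec L$ are among $\vec x$ and $\bot_a$. The terms $\lambda v.H_m$ and $\lambda t_m.M$ then show that $D_k\lhd D_m$, so $m=k$. The same argument applies to $M'$.
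\end{proof}

\begin{prop}
\label{prop:count}
\leavevmode
\begin{enumerate}
\item If $\nu(\rho)\ge n$, then some closed $\varphi:X\to Y$ carries all the $A_{kl}$, by means of closed terms.
\item If some $\varphi:X\to Y$ carries all the $A_{kl}$, then $\nu(\rho)\ge n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $P_1,\dots,P_n$ be pairwise inequivalent probes. With $\vec y$ a triple of variables of types $T^+,D,D$, put
\[
\varphi=\lambda\xi\,\vec y.\ P_1^+\,\vec y\,(\lambda s_1.\cdots P_n^+\,\vec y\,(\lambda s_n.\ \xi\,(\pi_1s_1)\cdots(\pi_ns_n))\cdots).
\]
Given $k<l$, choose a test $\vec\tau$ separating $P_k$ from $P_l$. Exchanging $w_0$ and $w_1$ if needed, their outcomes are $w_0$ and $w_1$ respectively. Put
\[
e=\lambda z\,\vec t.\ z\,t_k\,t_l,\qquad
d=\lambda\eta\,v\,v'.\ \eta\ \vec\tau^{\,+}[j_kv/w_0,\ j_lv'/w_1].
\]
Each $P_m$ passes an outcome to its continuation. Therefore
\[
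d\,(\varphi\,(e\,z))\,v\,v'=z\,(\pi_k(j_kv))\,(\pi_l(j_lv'))=z\,v\,v' .
\]

(2) We may take all terms almost closed and normal, hence over $\{o,\iota,a\}$. For a type or term whose target is not $a$, let $(-)^-$ delete everywhere the arguments and bound variables with target $a$. This interprets $a$ as the terminal type, so it preserves equality. We have $D_k^-=D^-=\iota$ and $(T^+)^-=T$. Put
\[
P_m'=\lambda x\,u_0\,u_1\,\kappa.\ \varphi^-\,(\lambda\vec t.\,\kappa\,t_m)\,x\,u_0\,u_1 .
\]
Let $P_m$ be the probe obtained from $P_m'$ by replacing $\bot_\iota$ with $u_0$ and $\bot_o$ with $\kappa\,u_0$.

Fix $k<l$ and terms $d,e$ with $d\circ\varphi\circ e=\id_{A_{kl}}$. Lemma~\ref{lem:tags} gives $e^-\,z=\lambda\vec t.\,z\,t_k\,t_l$. Apply Lemma~\ref{lem:decoder} to $\varphi\circ e$, and then apply $(-)^-$. We obtain normal terms $\vec\tau'$ of types $T,\iota,\iota$, with free variables among $w_0,w_1,\bot_o,\bot_\iota$, such that
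\[
\varphi^-\,(\lambda\vec t.\,z\,t_k\,t_l)\,\vec\tau'=z\,w_0\,w_1 .
\]
Substituting $\lambda t\,t'.\kappa\,t$ or $\lambda t\,t'.\kappa\,t'$ for $z$ gives $P_k'\,\vec\tau'\,\kappa=\kappa\,w_0$ and $P_l'\,\vec\tau'\,\kappa=\kappa\,w_1$.

In $\vec\tau'$, the variable $\bot_o$ can occur only in the first component, in the scope of a bound variable $\ret:\B\to o$. Replace it with $\ret\,(\lambda u\,v.u)$, and replace $\bot_\iota$ with $w_0$. The result is a test. By Lemma~\ref{lem:unused}, $P_k$ and $P_l$ have outcomes $w_0$ and $w_1$ on it. So $P_1,\dots,P_n$ are pairwise inequivalent.
\end{proof}

\section{Undecidability}
\label{sec:undec}

It remains to show that equivalence of probes is undecidable. We recall Loader's theorem (Section~\ref{sec:loader}), translate its equations into the pure calculus (Section~\ref{sec:trans}), and conclude (Section~\ref{sec:main}).

\subsection{Finitary PCF}
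\label{sec:loader}

Finitary PCF is the simply typed $\lambda$-calculus over a base type $\Bool$, with constants $\true,\false,\Omega:\Bool$ and a conditional on $\Bool$. Its additional rules are
\[
\cond\ \true\ L\,L'\to L,\qquad \cond\ \false\ L\,L'\to L',\qquad \cond\ \Omega\ L\,L'\to\Omega .
\]
Each closed term of type $\Bool$ evaluates to exactly one of the three constants. The type $\Bool$ has order $0$.

\begin{thm}[Loader~\cite{Loa01}]
\label{th:loader}
Consider finite systems of equations $x\,\vec M_j=v_j$, where each $\vec M_j$ is a list of closed terms of finitary PCF of order at most $2$, and each $v_j$ is $\true$ or $\false$. It is undecidable whether such a system has a closed solution $x$.
\end{thm}

This is the statement from which Loader derives the undecidability of observational equivalence; see also~\cite{Bre24}. The arguments are his encodings of words (order $1$), his encodings of rewriting rules (order $2$), and Boolean constants. His conditions are lower bounds on $x\,\vec M_j$, and those with bound $\Omega$ are vacuous.

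We may assume that each list consists of one term $M_j$, of a type
\[
\rho_0=(\Bool^k\to\Bool)\to\Bool^m\to\Bool ,
\]
where exponents denote repeated arguments. Indeed, extra Boolean arguments can serve as selectors. They allow one to pack several first-order functions into one, and then several second-order functions into one, with definable unpacking. Solutions are transported in both directions by composing with packing and unpacking.

Fix a variable $\omega:\iota$. We translate a PCF term $L$ into a pure term $\code L$ by reading $\Bool$ as $\B$ and putting
\begin{gather*}
\code\true=\lambda u\,v.u,\qquad\code\false=\lambda u\,v.v,\qquad\code\Omega=\lambda u\,v.\omega,\\
\code\cond=\lambda p\,q\,q'\,u\,v.\ p\,(q\,u\,v)\,(q'\,u\,v).
\end{gather*}
The reduction rules become equalities, and the three constants have distinct images. So a closed $L:\Bool$ evaluates to $v$ if and only if $\code L=\code v$.

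\subsection{Separating control from data}
\label{sec:trans}

The translation $\code-$ alone is not enough, since a pure term may use a function on $\B$ in ways that PCF cannot. We therefore pass functions in continuation style, with answer type $o$. Put
\[
R=\B\to o,\qquad G=\B\to R\to o,\qquad Q=\B^k\to G\to o,\qquad\rho=\B^m\to Q\to o ,
\]
so that $T=\rho\to R\to o$.

Let $M=\lambda f\,\vec y.L$ be a closed PCF term of type $\rho_0$, in $\eta$-long $\beta$-normal form. Name the applications of $f$ in $L$, innermost first. This presents $L$ as a program
\[
n_1:=f\,\vec I_1;\quad\dots\quad n_s:=f\,\vec I_s;\quad\text{return }O,
\]
where the Boolean terms $\vec I_t$ use only the variables $\vec y,n_1,\dots,n_{t-1}$, and $O$ uses only $\vec y,n_1,\dots,n_s$. Adding a useless call if needed, we assume $s\ge1$. Define $\widehat M:\rho$ by
\[
\widehat M=\lambda\vec y\,q.\ q\,\code{\vec\Omega}\,\bigl(\lambda n_0\,r_0.\ q\,\code{\vec I_1}\,(\lambda n_1\,r_1.\cdots q\,\code{\vec I_s}\,(\lambda n_s\,r_s.\ r_0\,\code O)\cdots)\bigr).
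\]
Call number $0$ is a dummy. A context that interrupts the computation, or collects its result, sees only the arguments of that call.

We use two kinds of terms of type $G$:
\[
\exit(\varepsilon)=\lambda n\,r.\,\varepsilon\,n,\qquad\back(V)=\lambda n\,r.\,r\,V .
\]

\begin{lem}
\label{lem:call}
Let $\vec Y:\B^m$, $q:Q$, $W:\B^k\to\B$ and $\varepsilon':R$ be terms, and let $\vec z,\varepsilon$ be fresh variables.
\begin{enumerate}
\item If $q\,\vec z\,\exit(\varepsilon)=\varepsilon\,(W\vec z)$, then $\widehat M\,\vec Y\,q=q\,\code{\vec\Omega}\,\back(\code M\,W\,\vec Y)$.
\item If $q\,\vec z\,\exit(\varepsilon)=\varepsilon'\,(W\vec z)$, then $\widehat M\,\vec Y\,q=\varepsilon'\,(W\,\code{\vec\Omega})$.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\ge1$ the variable $r_t$ is unused, so the continuation of call $t$ has the form $\exit(-)$. In case (1), these calls bind $n_t$ to $W\,\code{\vec I_t}$ in turn. The continuation of call $0$ is thus $\lambda n_0\,r_0.\,r_0\,(\code M\,W\,\vec Y)$. In case (2), call $1$ equals $\varepsilon'\,(W\,\code{\vec I_1})$, which does not contain $r_0$. So the continuation of call $0$ also has the form $\exit(-)$, and the hypothesis applies to that call.
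\end{proof}

Below, $F:\rho_0$ is a PCF variable and $\widehat F:\rho$ is a pure variable.

\begin{lem}
\label{lem:forward}
Let $L:\Bool$ be a PCF term whose free variables are $F$ and Boolean ones. There is a term $L^\circ:R\to o$, with free variables among $\widehat F$, $\omega$ and those Boolean ones, such that for every closed $M:\rho_0$,
\[
L^\circ[\widehat M/\widehat F]=\lambda r.\,r\,\code{L[M/F]}.
\]
\end{lem}
\begin{proof}
By induction on the $\eta$-long $\beta$-normal form of $L$. For a variable or a constant, put $L^\circ=\lambda r.\,r\,\code L$. In the other cases, put
\begin{align*}
(\cond\,L_1L_2L_3)^\circ&=\lambda r.\,L_1^\circ(\lambda y_1.\,L_2^\circ(\lambda y_2.\,L_3^\circ(\lambda y_3.\,r\,(\code\cond\,y_1y_2y_3)))),\\
(F\,(\lambda\vec z.L_0)\,L_1\cdots L_m)^\circ&=\lambda r.\,L_1^\circ(\lambda y_1.\cdots L_m^\circ(\lambda y_m.\,\widehat F\,\vec y\,q)\cdots),
\end{align*}
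where $q=\lambda\vec z\,g.\,L_0^\circ\,(\lambda n.\,g\,n\,r)$. Once $\widehat M$ is substituted, $q$ equals $\lambda\vec z\,g.\,g\,(W\vec z)\,r$ with $W=\code{\lambda\vec z.L_0[M/F]}$. Conclude by Lemma~\ref{lem:call}(1).
\end{proof}

\begin{lem}
\label{lem:backward}
Let $C:o$ be normal, with free variables among $\widehat F$, $\ret:R$, $\omega$, and variables of types $\B$ and $G$. Let $\sigma$ be a substitution that replaces each free $g:G$ either by $\exit(\varepsilon_g)$ or by $\back(y_g)$, with fresh variables $\varepsilon_g$ and $y_g$. Then there are a variable $\varepsilon$, equal to $\ret$ or to some $\varepsilon_g$, and a PCF term $L:\Bool$, such that for every closed $M:\rho_0$,
\[
C\sigma[\widehat M/\widehat F]=\varepsilon\,\code{L[M/F]} .
\]
The free variables of $L$ are among $F$, the $y_g$ and the Boolean variables free in $C$.
\end{lem}
\begin{proof}
By induction on $C$. An argument of type $\B$ of the head of $C$ has the form $\lambda u\,v.E$, where $E::=u\mid v\mid\omega\mid y\,E\,E$ with $y:\B$. So it equals the translation of a PCF term in the Boolean variables. There are three cases.

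If $C=\ret\,\code L$, there is nothing to prove.

Let $C=g\,\code{L_0}\,(\lambda y.C')$. If $g$ is replaced by $\exit(\varepsilon_g)$, take $\varepsilon_g$ and $L_0$. If it is replaced by $\back(y_g)$, apply the induction hypothesis to $C'$ and substitute $y_g$ for $y$.

Let $C=\widehat F\,\code{\vec L_0}\,(\lambda\vec z\,g.\,C')$. Apply the induction hypothesis to $C'$, with $g$ replaced by $\exit(\varepsilon_g)$. This gives $\varepsilon_1$ and $L_1$. If $\varepsilon_1\ne\varepsilon_g$, then Lemma~\ref{lem:call}(2) shows that $\varepsilon_1$ and $L_1[\vec\Omega/\vec z]$ are suitable. If $\varepsilon_1=\varepsilon_g$, apply the induction hypothesis to $C'$ again, now with $g$ replaced by $\back(y_g)$. This gives $\varepsilon_2$ and $L_2$. By Lemma~\ref{lem:call}(1), we can take $\varepsilon_2$ and
\[
L=L_2\bigl[\vec\Omega/\vec z,\ F\,(\lambda\vec z.L_1)\,\vec L_0\,/\,y_g\bigr].\qedhere
\]
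\end{proof}

\begin{prop}
\label{prop:probes}
Given $\rho$ and two probes, it is undecidable whether they are equivalent.
\end{prop}
\begin{proof}
Take a system $x\,M_j=v_j$, for $1\le j\le J$. It is solvable if and only if some term $x':T$, with no free variable but $\omega$, satisfies
\begin{equation}
\label{eq:pure}
x'\,\widehat M_j=\lambda r.\,r\,\code{v_j}\qquad(1\le j\le J).
\end{equation}
Indeed, a solution $\lambda F.L$ gives $x'=\lambda\widehat F.L^\circ$, by Lemma~\ref{lem:forward}. Conversely, if $x'$ has normal form $\lambda\widehat F\,\ret.\,C$, then Lemma~\ref{lem:backward} gives $L$ such that $\lambda F.L$ is a solution.

Let $E$ be the PCF term that tests the variables $y_1,\dots,y_J$ in turn against $v_1,\dots,v_J$. It returns $\false$ at the first mismatch, and $\true$ if there is none. For $i=0,1$, consider the probe
\[
P_i=\lambda x\,u_0\,u_1\,\kappa.\ x\,\widehat M_1'\,(\lambda y_1.\cdots x\,\widehat M_J'\,(\lambda y_J.\ \kappa\,(\code E\,u_i\,u_1))\cdots),
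\]
where $\widehat M_j'=\widehat M_j[u_1/\omega]$. If $x'$ satisfies~\eqref{eq:pure}, then the test $(x'[w_1/\omega],w_0,w_1)$ separates $P_0$ from $P_1$.

Conversely, consider any test. By the shape of normal forms, each $x\,\widehat M_j'$ becomes $\lambda r.\,r\,V_j$, where $V_j$ is $\code\true$, $\code\false$, $\lambda u\,v.w_0$ or $\lambda u\,v.w_1$. If $V_j\ne\code{v_j}$ for some $j$, then $\code E$ evaluates to a term that ignores its first argument, so $P_0$ and $P_1$ have the same outcome. A separating test therefore has $V_j=\code{v_j}$ for all $j$. Substituting $\omega$ for $w_0$ and $w_1$ in it gives a solution of~\eqref{eq:pure}.

So the system is solvable exactly when $P_0$ and $P_1$ are inequivalent. Conclude by Theorem~\ref{th:loader}.
\end{proof}

\subsection{Undecidability of isomorphisms}
\label{sec:main}

\begin{thm}[Undecidability of type isomorphisms]
\label{th:main}
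For every broad class $\K$, the relation $\simeq_\K$ is undecidable. This already holds for the instances $\Abs(U,V)$ in which $U$ and $V$ are pure types over six atoms.
\end{thm}
\begin{proof}
Given $\rho$ and $n\ge3$, build $X$, $Y$ and the $A_{kl}$ as in Section~\ref{sec:tags}. There are at least three types $A_{kl}$, and none is a retract of another, by Lemma~\ref{lem:tags}. Build $A$ and $B$ from them as in Section~\ref{sec:carrier}. Put $U=A\to Z$ and $V=B\to Z$. The atoms used are $o,\iota,a,b,c,Z$. We have a cycle of implications:
\begin{align*}
\nu(\rho)\ge n
&\implies A\text{ is a closed retract of }B&&\text{(Propositions \ref{prop:count}(1) and \ref{prop:build})}\\
&\implies \Abs(U,V)\text{ holds in }\K&&\text{(Proposition \ref{prop:absorb})}\\
&\implies A\lhd B&&\text{(Proposition \ref{prop:converse})}\\
&\implies \nu(\rho)\ge n&&\text{(Propositions \ref{prop:extract} and \ref{prop:count}(2)).}
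\end{align*}
The second one uses that precomposition turns a retraction between $A$ and $B$ into one between $U$ and $V$.

If these instances were decidable, we could compute $\nu(\rho)$ by trying $n=3,4,\dots$ until the first failure. By Lemma~\ref{lem:nu}, equivalence of probes would be decidable. This contradicts Proposition~\ref{prop:probes}.
\end{proof}

\begin{rem}
\label{rem:stirling}
The cycle passes through $A\lhd B$, so no algorithm decides this relation over five atoms. This contradicts the decision procedure of~\cite{Sti13} as far as several atoms are concerned. We use nothing from that paper, and we have not located the step of it that fails. Decidability over one atom~\cite{Pad01} is not affected: Fact~\ref{fact:slot} requires $b\ne c$, and Lemma~\ref{lem:backward} requires $o\ne\iota$.
\end{rem}

\section{Sets without choice}
\label{sec:zf}

We now interpret atoms as arbitrary sets and $\N$ as $\mathbb N$. A pair of types is an \emph{identity of ZF} if ZF proves that they are equinumerous for all values of the atoms. Theorem~\ref{th:main} does not apply, because the logic is classical. We use absorptions to compare finite numbers instead.

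Let $p$ and $q$ be polynomials in $x_1,\dots,x_n$ with coefficients in $\mathbb N$ and non-zero constant terms. Write them as sums of monomials with coefficient $1$, allowing repetitions, and read each monomial $m$ as a product of atoms. For each monomial $m$ of $p$, put $R_m=m\times((m\to m)\to m)$. Consider the disjoint unions
\[
P=\sum_{m\text{ in }p}m+\sum_{m\text{ in }p}R_m,\qquad
Q=\sum_{m\text{ in }q}m+\sum_{m\text{ in }p}R_m .
\]
Let $Y$ be a fresh atom. The sets $Y^P$ and $Y^Q$ are products of sets of the form $m\to Y$ and $R_m\to Y$. So they are denoted, up to canonical bijections, by types $U$ and $V$.

\begin{lem}
\label{lem:zfyes}
ZF proves the following: if $p\le q$ everywhere on $\mathbb N^n$, then $\Abs(U,V)$ holds for all sets.
\end{lem}
\begin{proof}
It suffices to inject $P$ into $Q$. Since $P$ is non-empty, the injection has a left inverse, so $U$ is a retract of $V$ and Proposition~\ref{prop:absorb} applies.

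Assume first that every monomial of $p$ denotes a finite set. Replace each infinite $x_i$ by $\emptyset$. The monomials of $p$ do not change, since a finite product set with an infinite factor also has an empty factor. The monomials of $q$ can only shrink. The inequality $p\le q$ then provides the injection.

Assume now that some monomial of $p$ is infinite. For an infinite set $m$, sending $j$ to the set of $j$-element subsets of $m$ injects $\mathbb N$ into $\mathcal P(\mathcal P(m))$. The latter injects into $(m\to m)\to m$. So $R_m$ contains a copy of $m\times\mathbb N$, and adding $m$ or a finite set to $R_m$ does not change its cardinal. Hence $P$ is equinumerous with $\sum R_m$, which is a subset of $Q$.
\end{proof}

\begin{lem}
\label{lem:zfno}
Assume that ZF is consistent and that $p>q$ at some point of $\mathbb N^n$. Then $\Abs(U,V)$ is not an identity of ZF.
\end{lem}
\begin{proof}
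At that point, $P$ and $Q$ are finite, of sizes $k>l$. The absorption would give, for every set $Y$, an injection $J$ from $\mathbb N^{Y^k}$ to $\mathbb N^{Y^l}$. We refute this in the basic Fraenkel model~\cite[Chapter~4]{Jec73}. There $Y$ is an infinite set of urelements, and each set is fixed by all permutations of $Y$ that fix some finite subset pointwise, called a support.

Choose $S\subseteq Y$ of size $k+1$, disjoint from a support of $J$. Then $J$ commutes with the permutations of $S$. Let $f$ be the characteristic function of the orbit of an injective $k$-tuple from $S$ under the even permutations of $S$. It has support $S$, so it lies in the model. The symmetric group of $S$ acts freely on such tuples. Hence $\tau f\ne f$ for a transposition $\tau$ of $S$.

The function $J(f)$ is fixed by the even permutations of $S$. An $l$-tuple $\vec y$ omits at least two elements of $S$, so it is fixed by a transposition $\tau'$ of $S$. Thus
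\[
J(f)(\tau\vec y)=J(f)(\tau\tau'\vec y)=J(f)(\vec y).
\]
It follows that $J(\tau f)=\tau J(f)=J(f)$, so $J$ is not injective.

The absence of such an injection is expressed with quantifiers bounded by a fixed iterate of the power set of $Y$. By the Jech--Sochor embedding theorem~\cite[Chapter~6]{Jec73}, the existence of a set with such a property transfers from a permutation model to a model of ZF.
\end{proof}

\begin{thm}[Undecidability of the identities of ZF]
\label{th:zf}
If ZF is consistent, then the set of identities of ZF is undecidable, already for absorptions.
\end{thm}
\begin{proof}
For $i=0,1$, let $H_i$ be the set of indices of machines that halt on the empty input with output $i$. No decidable set contains $H_0$ and is disjoint from $H_1$. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat93}, there is an integer polynomial $D$ such that $e\in H_1$ if and only if $D(e,\vec x)$ has a zero in $\mathbb N^n$. Moreover, ZF proves this equivalence.

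Given $e$, write $D(e,\vec x)=u-v$, where $u$ and $v$ have coefficients in $\mathbb N$. Put $p=2+2uv$ and $q=1+u^2+v^2$. Then $p\le q$ holds exactly where $D(e,\vec x)\ne0$.

If $e\in H_0$, then ZF proves it. So ZF proves $e\notin H_1$, and hence that $p\le q$ everywhere. By Lemma~\ref{lem:zfyes}, $\Abs(U,V)$ is an identity of ZF. If $e\in H_1$, it is not one, by Lemma~\ref{lem:zfno}. A decision procedure would thus separate $H_0$ from $H_1$.
\end{proof}

\section{Conclusion}

Adding a natural numbers object to cartesian closed categories makes type isomorphism undecidable. No further structure available in presheaf categories restores decidability, and neither does classical set theory without choice. In both cases the cause is that functions into $\N$ absorb their retracts, so that an isomorphism can express an inequality.

We have not tried to minimize the number of atoms, and we do not know whether the problem is decidable with one. Our proof of Theorem~\ref{th:main} is a Turing reduction, and it uses the uniqueness clause in the definition of $\N$. It says nothing about system T with its computation rules alone. Finally, Lemma~\ref{lem:zfno} fails under the axiom of choice, where $Y^k$ and $Y^l$ are equinumerous for infinite $Y$. The identities provable in ZFC call for a different method.

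\end{document}
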